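\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\def\F{\mathcal{F}}
\def\S{\mathcal{S}}
\def\T{\mathcal{T}}
\def\H{\mathcal{H}}
\def\V{\mathcal{V}}
\def\bt{\mathbf{t}}
\DeclareMathOperator{\wt}{wt}

\title{Hall sequences and transitive factorizations of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a bijection between transitive factorizations of a permutation, with idle factors allowed, and sequences of matchings that satisfy Hall's marriage condition. The cycle type, the genus and the factors are arbitrary. We deduce combinatorial proofs of Goulden and Jackson's genus one formula and of the polynomiality of Hurwitz numbers.
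\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a sequence of positive integers with sum $n$, and let $\alpha_\lambda\in\S_n$ have cycles of lengths $\lambda_1,\dots,\lambda_\ell$. For $g\ge0$ put $r=n+\ell-2+2g$, and write $\F^g_\lambda$ for the set of $r$-tuples $(\tau_1,\dots,\tau_r)$ of transpositions such that
\begin{enumerate}[(1)]
\item $\tau_1\cdots\tau_r=\alpha_\lambda$ and
\item $\langle\tau_1,\dots,\tau_r\rangle$ is transitive on $[n]=\{1,\dots,n\}$.
\end{enumerate}
These are the \emph{transitive factorizations of genus $g$}, and those of genus $0$ are called \emph{minimal}. Define $P_{g,\ell}(\lambda)$ by
\begin{equation}\label{eq:P}
|\F^g_\lambda|=r!\,P_{g,\ell}(\lambda)\prod_{i=1}^\ell\frac{\lambda_i^{\lambda_i}}{(\lambda_i-1)!}.
\end{equation}

The formula of Hurwitz \cite{Hur} and of Goulden and Jackson \cite{GJ97} states that
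\begin{equation}\label{eq:g0}
P_{0,\ell}(\lambda)=n^{\ell-3}.
\end{equation}
In genus one, Goulden and Jackson \cite{GJ99} and Vakil \cite{Vak} proved that
\begin{equation}\label{eq:g1}
P_{1,\ell}(\lambda)=\frac1{24}\Bigl(n^\ell-n^{\ell-1}-\sum_{k=2}^\ell(k-2)!\,e_k\,n^{\ell-k}\Bigr),
\end{equation}
where $e_k$ is the $k$th elementary symmetric function of $\lambda$. Goulden, Jackson and Vainshtein \cite{GJV} conjectured that $P_{g,\ell}$ is a polynomial in every positive genus. This follows from the ELSV formula \cite{ELSV}, and an algebraic proof is given in \cite{DKOSS}.

If $g=0$, combinatorial proofs are known. Moszkowski \cite{Mos} treated $\ell=1$. Kim, Seo and Shin \cite{KSS} treated $\ell=2$, by a 2-1 map from connected maximal chains of annular noncrossing permutations of type $B$. The passage from signed to ordinary permutations was later extended to the groups $G(m,p,n)$ in \cite{DLM}. For arbitrary $\ell$, Bousquet-M\'elou and Schaeffer \cite{BMS} combined a bijection with inclusion and exclusion. Duchi, Poulalhon and Schaeffer \cite{DPS} gave a bijective proof, which also covers double Hurwitz numbers of genus $0$.

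If $g>0$, less is known. For $\ell=1$ there are combinatorial treatments of Jackson's formula \cite{Jac}, see \cite{SV,BM}. For arbitrary $\ell$ the map of \cite{DPS} leads to mobiles subject to a coherence condition, which makes them hard to count, and polynomiality is left there as a goal. We know of no published combinatorial proof of \eqref{eq:g1} or of polynomiality.

In this paper we give one bijection for all $\ell$ and all $g$. For transpositions it reads as follows. Allow a factorization to contain \emph{idle} factors, each of which is a pair $\{i,j\}$ acting as the identity. Call a word in the alphabet $[n]\times[n-1]$ a \emph{Hall word} if, for every union $S$ of cycles of $\alpha_\lambda$, its letters pair the elements of $S$ with at least $\min(|S|,n-1)$ elements of $[n-1]$. We construct a bijection
\[
\S_n\times\left\{\begin{array}{c}\text{transitive factorizations of $\alpha_\lambda$ into $m$ factors,}\\ \text{each a transposition or idle}\end{array}\right\}
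\longrightarrow\{\text{Hall words of length $m$}\}.
\]
The Hall condition depends only on the set of letters used, so the right side is easy to work with. Our main result, Theorem~\ref{thm:main}, is more general: the factors may be arbitrary permutations.

In Section~\ref{sec:arr} we define the map, and in Section~\ref{sec:bij} we prove that it is a bijection. In Section~\ref{sec:marked} we extend it to two arbitrary prescribed cycle types, the setting of double Hurwitz numbers. In Section~\ref{sec:count} we deduce \eqref{eq:g0}, polynomiality with the degree bounds of the ELSV formula, and \eqref{eq:g1}. The proof of \eqref{eq:g0} is bijective. The other two deductions use no characters or moduli spaces, but they are not themselves bijections, since the idle factors are removed by dividing a generating function.

\section{Arrangements and Hall sequences}\label{sec:arr}

Fix $n,m\ge1$. Let $A$ be a set of $n$ \emph{rows}, disjoint from $[n]$, and let $B=[n-1]$ be the set of \emph{columns}. Fix a permutation $\alpha$ of $A$ and a permutation $\beta\in\S_n$ with $\beta(n)=n$. The case described in the introduction is that of trivial $\beta$. Let $\theta$ be the permutation of $A\cup B$ that acts as $\alpha$ on $A$ and as $\beta$ on $B$. Products are composed from right to left.

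\begin{defn}
A \emph{partitioned permutation} is a pair $(\pi,\V)$, where $\pi\in\S_n$ and $\V$ is a partition of $[n]$ whose blocks are unions of cycles of $\pi$. Let $\T_m(\alpha,\beta)$ be the set of tuples $\bt=(w;(\pi_1,\V_1),\dots,(\pi_m,\V_m))$ of a bijection $w:[n]\to A$ and $m$ partitioned permutations such that
\begin{enumerate}[(1)]
\item $\pi_1\cdots\pi_m\beta=w^{-1}\alpha w$ and
\item $\langle\pi_1,\dots,\pi_m,\beta\rangle$ is transitive on $[n]$.
\end{enumerate}
\end{defn}

A partitioned permutation with $n-1$ blocks is either a transposition or an idle pair.

\begin{defn}
An \emph{edge} is an element of $A\times B$, and a \emph{matching} is a set of edges no two of which share a row or a column. Let $M=(M_1,\dots,M_m)$ be a sequence of matchings. For $S\subseteq A$, let $N(S)$ be the union of the cycles of $\beta$ that contain a column joined to $S$ by an edge of some $M_k$. We call $M$ a \emph{Hall sequence} if
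\begin{equation}\label{eq:hall}
|N(S)|\ge\min(|S|,n-1)\quad\text{for every union $S$ of cycles of $\alpha$.}
\end{equation}
Let $\H_m(\alpha,\beta)$ be the set of Hall sequences.
\end{defn}

When $\alpha$ and $\beta$ are trivial, \eqref{eq:hall} is Postnikov's dragon marriage condition \cite{Pos}.

An \emph{arrangement} is a word $x=a_1b_1a_2b_2\cdots b_{n-1}a_n$, with $a_i\in A$ and $b_i\in B$, in which every row and every column occurs once. A \emph{list} is an ordering of $[n]$ that ends in $n$. Putting $b_n=n$, we identify $x$ with the pair $(L,w)$, where $L$ is the list $b_1\cdots b_n$ and $w(b_i)=a_i$.

Let $(\pi,\V)$ be a partitioned permutation. The \emph{leader} of a cycle of $\pi$ is the element of the cycle that comes last in $L$. We obtain a new list $\pi*L$ by deleting the nonleaders from $L$ and then replacing each leader $c$ by $\pi^{t-1}(c)\cdots\pi(c)\,c$, where $t$ is the length of its cycle. The \emph{move} by $(\pi,\V)$ takes $x=(L,w)$ to $x'=(\pi*L,w\pi)$ and records two kinds of edges:
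\begin{itemize}
\item the \emph{active} edges $(w(b),b)$, one for each nonleader $b$;
\item the \emph{idle} edges $(w(c_{i+1}),c_i)$, $1\le i<s$, for each block of $\V$, where $c_1,\dots,c_s$ are the leaders in that block in the order of $L$.
\end{itemize}
Together they form a matching with $n-|\V|$ edges.

\begin{lem}\label{lem:move}
Fix an arrangement $x$. Taking the new arrangement, the active edges and the idle edges gives a bijection from partitioned permutations to triples $(x',E,I)$ such that $E$ and $I$ are disjoint, $E\cup I$ is a matching, and
\begin{enumerate}[(a)]
\item for each $(a,b)\in E$ the word $ab$ is a factor of $x$, and $x'$ is obtained by deleting these factors and reinserting each of them, as $ba$, after an undeleted row lying to its right; the factors assigned to one row follow it directly, in any order;
\item $b$ precedes $a$ in $x$ for each $(a,b)\in I$.
\end{enumerate}
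\end{lem}

\begin{proof}
The cycle with leader $c$ contributes to $x'$ the factor
\[
w(c)\ \ \pi^{t-1}(c)\,w(\pi^{t-1}(c))\ \cdots\ \pi(c)\,w(\pi(c))\ \ c,
\]
where the final $c$ is omitted if $c=n$. So the choices in (a) correspond to permutations $\pi$, and the undeleted letters are $w(c)$ and $c$ for the leaders $c$. An edge $(w(c'),c)$ satisfies (b) exactly when $c$ precedes $c'$ in $L$. A matching of such edges links the leaders into increasing chains, which amounts to a partition of the set of cycles of $\pi$.
\end{proof}

Now let $\bt\in\T_m(\alpha,\beta)$, and define $\pi_k$ for all $k\in\mathbb Z$ by $\pi_{k+m}=\beta\pi_k\beta^{-1}$. Given an integer $k_0$, put $W_{k_0}=\{n\}$, and for $k>k_0$ let $W_k$ be the union of the cycles of $\pi_k$ that meet $W_{k-1}$. The proof of the next lemma is in the spirit of coupling from the past \cite{PW}.

\begin{lem}\label{lem:list}
We have $W_k=[n]$ for $k\ge k_0+mn^2$. There is exactly one list $L$ such that $\pi_m*(\cdots*(\pi_1*L))=\beta(L)$.
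\end{lem}

\begin{proof}
Suppose that $W_k$ keeps the same value $W$ during $mn$ steps, and let $\pi'_1,\dots,\pi'_m$ be the first $m$ permutations used in these steps. Then $\beta^{-j}(W)$ is invariant under every $\pi'_i$ for $0\le j<n$. The intersection of these $n$ sets is also invariant under $\beta$, and it contains $n$. By transitivity it equals $[n]$. Thus $W_k$ grows at least once in every $mn$ steps until it equals $[n]$.

If two lists have a common suffix with underlying set $W$, then the cycles of $\pi$ that meet $W$ have their leaders in this suffix. So after applying $\pi*$ the lists have a common suffix consisting of these cycles. Put $\psi(L)=\beta^{-1}(\pi_m*(\cdots*(\pi_1*L)))$. Then $\psi^j(L)=\beta^{-j}(\pi_{jm}*(\cdots*(\pi_1*L)))$, so $\psi^{n^2}$ is a constant map by the first assertion. Its value is the only fixed point of $\psi$.
\end{proof}

Start from $x_0=(L,w)$, where $L$ is the list of Lemma~\ref{lem:list}. Make the moves by $(\pi_1,\V_1),\dots,(\pi_m,\V_m)$ in turn, obtaining arrangements $x_k=(L_k,w_k)$, and let $M_k$ be the matching recorded by the $k$th move. We define
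\[
\Phi(\bt)=(M_1,\dots,M_m).
\]
Since $L_m=\beta(L)$ and $w_m=w\pi_1\cdots\pi_m=\alpha w\beta^{-1}$, we have $x_m=\theta(x_0)$.

\section{A bijection from $\T_m(\alpha,\beta)$ to $\H_m(\alpha,\beta)$}\label{sec:bij}

\begin{thm}\label{thm:main}
The map $\Phi$ is a bijection from $\T_m(\alpha,\beta)$ to $\H_m(\alpha,\beta)$, and $|M_k|=n-|\V_k|$ for all $k$. Both $\Phi$ and $\Phi^{-1}$ can be computed in time polynomial in $n$ and $m$.
\end{thm}

To invert $\Phi$ we regard rows and columns as particles on a line. Rows drift to the right and columns drift to the left, and a row and a column that collide jump to the right together. Put $K=(2n-1)m$. Edges that belong to different matchings $M_k$ are regarded as different.

\begin{defn}
A \emph{schedule} for a sequence $M$ of $m$ matchings consists of real numbers $X_k(s)$, for $0\le k\le m$ and $s\in A\cup B$, and real numbers $\omega_e$, one for each edge $e$ of $M$, satisfying the conditions below. Here $\omega_k(s)=\omega_e$ if $s$ lies on $e\in M_k$, and $\omega_k(s)=0$ if there is no such edge. For $e=(a,b)\in M_k$ we put $\eta_e=X_{k-1}(a)+1-X_{k-1}(b)$.
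\begin{enumerate}[(S1)]
\item $X_k(a)=X_{k-1}(a)+1+\omega_k(a)$ and $X_k(b)=X_{k-1}(b)-1+\omega_k(b)$ for $a\in A$, $b\in B$.
\item $X_m(\theta s)=X_0(s)+K$ for all $s$.
\item $\omega_e\ge0$, $\eta_e\ge0$ and $\omega_e\eta_e=0$ for all $e$.
\end{enumerate}
\end{defn}

Summing (S1) and (S2) over a cycle $C$ of $\theta$ gives
\begin{equation}\label{eq:flow}
\sum_{e\text{ meets }C}\omega_e=
\begin{cases}2m(n-1)|C|&\text{if }C\subseteq A,\\ 2mn|C|&\text{if }C\subseteq B.\end{cases}
\end{equation}
Conversely, if $\omega$ satisfies \eqref{eq:flow}, then (S1) and (S2) have a solution $X$, unique up to adding a constant on each cycle of $\theta$.

Theorem~\ref{thm:main} will follow from three statements.
\begin{enumerate}[(1)]
\item A schedule for $M$ determines a tuple $\bt$ with $\Phi(\bt)=M$. (Lemma~\ref{lem:read})
\item Every $\bt$ is determined in this way by a schedule for $\Phi(\bt)$. (Lemma~\ref{lem:build})
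\item A schedule exists exactly for the Hall sequences, and it is unique up to translation. (Lemma~\ref{lem:unique})
\end{enumerate}

We extend all data to $k\in\mathbb Z$ by $M_{k+m}=\theta(M_k)$, $x_{k+m}=\theta(x_k)$ and $X_{k+m}(\theta s)=X_k(s)+K$. Let $U=(A\cup B)\times\mathbb Z$ and write $X(s,k)=X_k(s)$. The shift $\Theta(s,k)=(\theta s,k+m)$ acts freely on $U$ with $K$ orbits. Given subsets $E_k\subseteq M_k$ with $E_{k+m}=\theta(E_k)$, define
\[
\phi(a,k)=\begin{cases}(b,k)&\text{if }(a,b)\in E_{k+1},\\(a,k+1)&\text{if there is no such }b,\end{cases}
\quad
\phi(b,k)=\begin{cases}(a,k)&\text{if }(a,b)\in E_k,\\(b,k-1)&\text{if there is no such }a.\end{cases}
\]
Then $\phi$ is a permutation of $U$ that commutes with $\Theta$.

\begin{lem}\label{lem:read}
Given a schedule for $M$, put $E_k=\{e\in M_k:\omega_e>0\}$. Then $U$ is a single orbit of $\phi$, we have $X\circ\phi=X+1$, and $\eta_e>0$ whenever $\omega_e=0$. Let $x_k$ be the word obtained by sorting $A\cup B$ according to $X_k$. Then the words $x_k$ and the sets $E_k$ are the arrangements and the active edges of a unique $\bt\in\T_m(\alpha,\beta)$ with $\Phi(\bt)=M$.
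\end{lem}

\begin{proof}
Since $\eta_e=0$ on $E_k$, condition (S1) gives $X(\phi u)=X(u)+1$ in all four cases. If $\phi^t(u)=\Theta^j(u)$ with $t\ge1$, then $t=jK$. Hence $\phi$ permutes the $K$ orbits of $\Theta$ in a single cycle and $\phi^K=\Theta$. It follows that $U$ is a single orbit of $\phi$.

Draw $(a,k)$ as an up step from height $k$ to $k+1$, and $(b,k)$ as a down step from height $k+1$ to $k$. Give each step $u$ width $1$ and center it at the abscissa $X(u)$. By the definition of $\phi$ the steps form one lattice path. Its height runs from $-\infty$ to $+\infty$ because $\phi^K=\Theta$. So the steps between heights $k$ and $k+1$ alternate, beginning and ending with an up step. This shows that $x_k$ is an arrangement.

Consider the points of the path at height $k$. Each letter not covered by $E_k$ gives a crossing, which is upward for a row and downward for a column. Each $e=(a,b)\in E_k$ gives a peak formed by $(a,k-1),(b,k-1)$, and a valley formed by $(b,k),(a,k)$ at distance $\omega_e$ to the right of the peak. From left to right, the crossings and peaks spell $x_{k-1}$, and the crossings and valleys spell $x_k$. The last crossing before a valley is upward, and no peak lies between the two. So this crossing is a row to the right of the corresponding peak, and Lemma~\ref{lem:move}(a) holds.

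If $e=(a,b)\in M_k\setminus E_k$, then $a$ and $b$ give distinct crossings, at the abscissas $X_{k-1}(a)+\frac12$ and $X_{k-1}(b)-\frac12$. Their difference is $\eta_e\ge0$. Hence $\eta_e>0$, and Lemma~\ref{lem:move}(b) holds.

Thus there is a unique $(\pi_k,\V_k)$ whose move takes $x_{k-1}$ to $x_k$, records $M_k$, and has active edges $E_k$. Write $x_k=(L_k,w_k)$. From $x_m=\theta(x_0)$ we get $L_m=\beta(L_0)$ and $\pi_1\cdots\pi_m\beta=w_0^{-1}\alpha w_0$.

Suppose that $\langle\pi_1,\dots,\pi_m,\beta\rangle$ has an orbit $O$ not containing $n$. The set $S=w_k(O)$ is independent of $k$ and invariant under $\alpha$. An edge with $\omega_e>0$ has the form $(w_{k-1}(b),b)$, so it meets $S$ if and only if it meets $O$. Then \eqref{eq:flow} gives $2m(n-1)|O|=2mn|O|$, which is impossible. So we have obtained some $\bt\in\T_m(\alpha,\beta)$. The list $L_0$ is the one in Lemma~\ref{lem:list}, and therefore $\Phi(\bt)=M$.
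\end{proof}

\begin{lem}\label{lem:build}
For every $\bt\in\T_m(\alpha,\beta)$ there is a schedule for $\Phi(\bt)$ from which Lemma~\ref{lem:read} recovers $\bt$.
\end{lem}

\begin{proof}
Define $\phi$ using the active edges $E_k$ of $\bt$. Write $u<v$ if $v=\phi^t(u)$ for some $t\ge1$. Call two consecutive letters $ss'$ of $x_k$ a \emph{good pair} if $(s,k)<(s',k)$. By the definition of $\phi$, the factors deleted from $x_k$ and the factors inserted into $x_k$ are good pairs. We claim that all pairs are good. Fix $k_0$ and take $W_k$ as in Lemma~\ref{lem:list}. Each $W_k$ is the underlying set of a suffix of $L_k$.

We first show, by downward induction on $k\ge k_0$, that the pair $w_k(b)\,b$ of $x_k$ is good if $b\notin W_k$. For large $k$ there is no such $b$. If $b$ is a nonleader of $\pi_{k+1}$, the pair is deleted and hence good. If $b$ is a leader, its cycle avoids the suffix $W_k$, so it avoids $W_{k+1}$. Put $a=w_k(b)$. Then $\phi(a,k)=(a,k+1)$ and $\phi(b,k+1)=(b,k)$. Every pair of $x_{k+1}$ between $a$ and $b$ is either inserted or of the form $w_{k+1}(b')\,b'$ with $b'$ in the cycle of $b$, so it is good. Hence $(a,k)<(b,k)$. Taking $k=k_0$, which is arbitrary, we see that all pairs of a row followed by a column are good.

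Next we show, by induction on $k\ge k_0$, that a pair $ba$ of $x_k$ is good if $b\in W_k\cap B$. For $k=k_0$ there is no such $b$. If the pair is not an inserted one, then $b$ is a leader of $\pi_k$, so $b\in W_{k-1}$. Also $a=w_{k-1}(c)$ for the next leader $c$. Thus $\phi(b,k)=(b,k-1)$ and $\phi(a,k-1)=(a,k)$. All pairs of $x_{k-1}$ between $b$ and $a$ are good, by induction and the previous paragraph. Hence $(b,k)<(a,k)$. Taking $k_0=k-mn^2$ proves the claim.

The last letter $a$ of $x_k$ satisfies $\phi(a,k)=(a,k+1)$. Together with the claim, this shows that $U$ is a single orbit. Choose a bijection $X:U\to\mathbb Z$ with $X\circ\phi=X+1$. By the claim, $X_k$ increases along $x_k$. As $\Theta$ commutes with $\phi$ and has $K$ orbits, $\Theta=\phi^{\pm K}$. The sign is $+$, because the position of the last letter of $x_k$ increases with $k$. This gives (S2).

For an idle edge put $\omega_e=0$. Then $\eta_e>0$ by Lemma~\ref{lem:move}(b). For an active edge $e=(a,b)\in E_k$ put $\omega_e=X_k(a)-X_{k-1}(a)-1$. We have $X_{k-1}(b)=X_{k-1}(a)+1$ and $X_k(a)=X_k(b)+1$, so $\eta_e=0$ and (S1) holds. The factor $ab$ passes an undeleted row $a'$, whence
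\[
X_k(a)>X_k(a')=X_{k-1}(a')+1>X_{k-1}(a)+1.
\]
So $\omega_e>0$. We have a schedule, and it returns the arrangements and the active edges of $\bt$.
\end{proof}

The next proof follows the standard treatment of skew-symmetric linear complementarity problems, see \cite{CPS}.

\begin{lem}\label{lem:unique}
A sequence $M$ has a schedule if and only if $M\in\H_m(\alpha,\beta)$. The schedule is unique up to adding one constant to all $X_k(s)$.
\end{lem}

\begin{proof}
Let $(X,\omega)$ and $(X',\omega')$ satisfy (S1) and (S2). Put $Y=X-X'$ and
\[
Q_k=\sum_{a\in A}Y_k(a)^2-\sum_{b\in B}Y_k(b)^2.
\]
By (S1), $Q_k-Q_{k-1}=2\sum_{e\in M_k}(\omega_e-\omega'_e)(\eta_e-\eta'_e)$. By (S2), $Q_m=Q_0$. Therefore
\begin{equation}\label{eq:skew}
\langle\omega-\omega',\eta-\eta'\rangle=0.
\end{equation}

If both are schedules, \eqref{eq:skew} reads $\langle\omega,\eta'\rangle+\langle\omega',\eta\rangle=0$, so $\omega_e\eta'_e=\omega'_e\eta_e=0$ for all $e$. By Lemma~\ref{lem:read}, $\omega_e=0$ implies $\eta_e>0$, and hence $\omega'_e=0$. The converse holds by symmetry. The two schedules thus have the same $\phi$. As $\phi$ has one orbit, $X-X'$ is constant, which proves uniqueness.

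Let $\Omega$ be the polytope of nonnegative solutions of \eqref{eq:flow}. By the supply and demand form of Hall's theorem, $\Omega$ is nonempty if and only if $n|N(S)|\ge(n-1)|S|$ for every union $S$ of cycles of $\alpha$. This is equivalent to \eqref{eq:hall}. In particular, only Hall sequences have schedules.

Suppose that $\Omega$ is nonempty. For $\omega\in\Omega$, take the solution $X$ of (S1) and (S2) in which $X_0$ vanishes at a chosen letter of each cycle of $\theta$. Then $\eta=\eta(\omega)$ is an affine function of $\omega$. The function
\[
\Gamma(\omega,\omega')=\langle\eta(\omega),\omega'-\omega\rangle
\]
is affine in $\omega'$. It is antisymmetric by \eqref{eq:skew}, so it is also affine in $\omega$. Since $\Gamma(\omega,\omega)=0$, the minimax theorem gives $\omega^*\in\Omega$ with $\Gamma(\omega^*,\omega')\ge0$ for all $\omega'\in\Omega$. That is, $\omega^*$ minimizes the linear function $\langle\eta(\omega^*),\cdot\rangle$ on $\Omega$. By linear programming duality there are numbers $u(s)$, constant on the cycles of $\theta$, such that
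\[
\eta_e(\omega^*)+u(a)-u(b)\ge0\quad\text{for every edge }e=(a,b),
\]
with equality if $\omega^*_e>0$. Adding $u(s)$ to each $X_k(s)$ produces a schedule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:build} and \ref{lem:unique}, $\Phi$ takes values in $\H_m(\alpha,\beta)$ and is injective. By Lemmas~\ref{lem:unique} and \ref{lem:read}, it is surjective.

The proof of Lemma~\ref{lem:list} computes $L$ in $mn^2$ steps. By \eqref{eq:skew}, the function $\langle\omega,\eta\rangle$ is affine on the space of solutions of (S1) and (S2). The schedule is found by minimizing it subject to $\omega\ge0$ and $\eta\ge0$, and this is a linear program of polynomial size.
\end{proof}

For example, let $A=\{\bar1,\bar2,\bar3\}$, $\alpha=(\bar1\,\bar2)(\bar3)$ and $w(i)=\bar i$, and let $\beta$ be trivial. Take the factors $(1\,3)$, $(1\,2)$, $\{2,3\}$, $(2\,3)$, the third being idle. Then $L=123$, and the moves are
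\[
\bar1\,1\,\bar2\,2\,\bar3\xrightarrow{(\bar1,1)}
\bar2\,2\,\bar3\,1\,\bar1\xrightarrow{(\bar2,2)}
\bar3\,2\,\bar2\,1\,\bar1\xrightarrow{(\bar1,2)}
\bar3\,2\,\bar2\,1\,\bar1\xrightarrow{(\bar3,2)}
\bar2\,1\,\bar1\,2\,\bar3 .
\]
The Hall word is written above the arrows. Its schedule has $\omega=(24,8,0,16)$, and $X_0$ takes the values $0,1,8,11,12$ along $x_0$.

\begin{rmk}
Edges between cycles, with nonnegative weights whose sums are prescribed as in \eqref{eq:flow}, are the basic feature of the mobiles of \cite{DPS}. Idle factors are analogous to the edges outside the unicellular submap in the covered maps of Bernardi and Chapuy \cite{BC}. Here the idle edges are what removes the need for a coherence condition.
\end{rmk}

\begin{rmk}
If $\alpha$ is a long cycle and $\beta$ is trivial, \eqref{eq:hall} says that every column is used. There are $n!/p!$ matchings on a given set of $n-p$ columns. So the number of factorizations of $\alpha$ into partitioned permutations with $p_1,\dots,p_m$ blocks is $n!^{m-1}/(p_1!\cdots p_m!)$ times the number of covers of $[n-1]$ by a sequence of sets of sizes $n-p_1,\dots,n-p_m$. This is Jackson's formula \cite{Jac}.
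\end{rmk}

\section{Marked partitioned permutations}\label{sec:marked}

We now remove the assumption that $\beta$ has a fixed point. In this section $\beta\in\S_n$ is arbitrary and the set of columns is $[n]$. A \emph{marked partitioned permutation} is a triple $(\pi,\V,Z)$, where $(\pi,\V)$ is a partitioned permutation and $Z$ is either empty or a block of $\V$. The blocks other than $Z$ are \emph{unmarked}.

\begin{thm}\label{thm:double}
There is a bijection between
\begin{enumerate}[(1)]
\item tuples $(w;(\pi_1,\V_1,Z_1),\dots,(\pi_m,\V_m,Z_m))$ such that $\pi_1\cdots\pi_m\beta=w^{-1}\alpha w$ and every orbit of $\langle\pi_1,\dots,\pi_m,\beta\rangle$ meets $Z_1\cup\dots\cup Z_m$, and
\item sequences $(M_1,\dots,M_m)$ of matchings in $A\times[n]$ such that $|N(S)|\ge|S|$ for every union $S$ of cycles of $\alpha$.
\end{enumerate}
The number of unmarked blocks of $\V_k$ is $n-|M_k|$.
\end{thm}

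\begin{proof}
Add a row $*$ fixed by $\alpha$, let $\beta$ fix $n+1$, and use Theorem~\ref{thm:main} with $n+1$ in place of $n$. Replace each $M_k$ by the \emph{round}
\[
M_k,\ \{(*,1)\},\ \{(*,2)\},\ \dots,\ \{(*,n)\}.
\]
The expanded sequence is a Hall sequence exactly when (2) holds. Consider its arrangements. After $(*,b)$ is recorded, $b$ precedes $*$. For the rest of the round $b$ does not move and $*$ moves only to the right. So every round ends with $*$ as the last letter. Since the final arrangement is $\theta(x_0)$, every round also begins that way.

We describe the possible rounds from an arrangement $(L,w)$ with $w(n+1)=*$. The first matching avoids $*$ exactly when the block of $n+1$ is a single cycle. Call this block $Z\cup\{n+1\}$. After the first move the arrangement ends in
\[
*\ b_1\,w(b_1)\cdots b_t\,w(b_t),
\]
where $b_1\cdots b_t$ can be any ordering of $Z$. By Lemma~\ref{lem:move}, the edge $(*,b)$ is idle if $b$ precedes $*$. Otherwise $b$ must follow $*$ directly, and the move takes $*$ past a nonempty initial segment of the remaining columns.

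Completing the round therefore amounts to cutting $b_1\cdots b_t$ into segments, each starting with its minimum, so that the minima increase. This is the standard cycle notation of a permutation of $Z$, and every permutation of $Z$ arises once. A segment $b_i\cdots b_j$ ends up as $w(b_i)\,b_{i+1}\,w(b_{i+1})\cdots b_j\,w(b_j)\,b_i$. So the product $\pi$ of the permutations of the round fixes $n+1$, has the reversed segments as its cycles on $Z$, and agrees with the first permutation elsewhere. Let $\V$ be the first partition with $n+1$ deleted. We have shown that rounds correspond bijectively to triples $(\pi,\V,Z)$.

The factors of the round depend only on this triple, and not on $(L,w)$. Indeed, $(*,b)$ comes from the transposition or idle pair that joins $b$ to the least segment minimum exceeding $b$, or to $n+1$ if there is none. The group generated by the round has as orbits $Z\cup\{n+1\}$ and the cycles of $\pi$ outside $Z$. Hence transitivity on $[n+1]$ is equivalent to the condition on orbits in (1), and $\Phi$ restricts to the required bijection.
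\end{proof}

When all $|M_k|=1$, each factor is a transposition, an idle pair or a single marked point. This is the case of double Hurwitz numbers, in every genus.

\section{Counting Hall graphs}\label{sec:count}

We return to the setting of Section~\ref{sec:arr}, with $\beta$ trivial, $\alpha$ of type $\lambda$, and all $|M_k|=1$. A \emph{Hall graph} is a set $G\subseteq A\times B$ satisfying \eqref{eq:hall}. Put
\[
r_0=n+\ell-2,\qquad \kappa=(n-1)!\prod_{i=1}^\ell\frac{\lambda_i^{\lambda_i}}{(\lambda_i-1)!}.
\]
There are $\binom n2$ idle pairs, and the words with set of letters $G$ have exponential generating function $(e^z-1)^{|G|}$. So Theorem~\ref{thm:main} and \eqref{eq:P} give
\begin{equation}\label{eq:gf}
\kappa\sum_{g\ge0}nP_{g,\ell}(\lambda)\,z^{r_0+2g}=e^{-\binom n2z}\sum_{G\text{ Hall}}(e^z-1)^{|G|}.
\end{equation}

In a Hall graph every column has a neighbor. Call a column \emph{private} if its neighbors lie in one cycle of $\alpha$, and \emph{shared} otherwise. Let $J_1,\dots,J_s\subseteq[\ell]$ be the sets of cycles met by the shared columns, and let the $i$th cycle have $\lambda_i-d_i$ private columns. Then $d_1+\dots+d_\ell=s+1$, and \eqref{eq:hall} becomes
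\begin{equation}\label{eq:core}
\#\{j:J_j\cap I\ne\emptyset\}\ge\sum_{i\in I}d_i\quad\text{for all }I\subsetneq[\ell].
\end{equation}
This condition does not involve $\lambda$. Taking $I=[\ell]\setminus\{i\}$ shows that $d_i\ge1$, so $s\ge\ell-1$.

\begin{cor}\label{cor:g0}
Formula \eqref{eq:g0} holds.
\end{cor}

\begin{proof}
A Hall graph has at least $n-1+s\ge r_0$ edges. Equality means that all $d_i=1$, private columns have one edge, and shared columns have two. In that case \eqref{eq:core} says that $J_1,\dots,J_{\ell-1}$ form a tree $T$ on $[\ell]$. Choosing the roles of the columns and then the rows, we find $\kappa\wt(T)$ graphs for each $T$, where $\wt(T)=\prod_i\lambda_i^{\deg(i)-1}$. By Cayley's formula $\sum_T\wt(T)=n^{\ell-2}$. A factorization of length $r_0$ has no idle factor, so $n!\,|\F^0_\lambda|=r_0!\,\kappa\,n^{\ell-2}$.
\end{proof}

For $\lambda=(p,q)$ there is one shared column, and we obtain at once
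\[
|\F^0_{(p,q)}|=(p+q-1)\binom{p+q-2}{p-1}p^pq^q.
\]
This is the formula proved in \cite{KSS}, without the sum over connectivities used there.

For polynomiality we need a congruence, which comes from a cyclic action.

\begin{lem}\label{lem:cong}
If $n=p$ is prime and $p<r\le2p-3$, then $p$ divides $|\F^g_\lambda|$.
\end{lem}

\begin{proof}
Given $(\tau_1,\dots,\tau_r)\in\F^g_\lambda$, put $\pi=\tau_1\cdots\tau_p$. This permutation is odd, so it is not a $p$-cycle and its order is prime to $p$. Let $\rho$ be the power of $\pi$ with $\rho^p=\pi$. Replace the first $p$ factors by the conjugates $\rho\tau\rho^{-1}$ of
\[
\tau=\tau_2,\ \dots,\ \tau_p,\ \pi^{-1}\tau_1\pi.
\]
This operation preserves $\pi$ and the group generated by the factors, and its $p$th power is the identity. So it suffices to count its fixed points modulo $p$.

At a fixed point $\tau_k=\rho^{1-k}\tau_1\rho^{k-1}$ for $k\le p$. These transpositions have product $(\tau_1\rho^{-1})^p\pi$, so the condition on $\tau_1$ is $(\tau_1\rho^{-1})^p=1$. If $\tau_1=\rho$, there are at most $r-p+1\le p-2$ distinct factors, contrary to transitivity. So $\tau_1\rho^{-1}$ is a $p$-cycle. As $\rho$ and $\pi$ have the same orbits, this is equivalent to $\pi\tau_1$ being a $p$-cycle $c$, and then transitivity is automatic. Hence the fixed points correspond to the solutions of $c\,\tau_1\tau_{p+1}\cdots\tau_r=\alpha_\lambda$.

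It remains to see that any permutation $\sigma$ has a multiple of $p$ factorizations $c\tau\tau'$ into a $p$-cycle and two transpositions. There are none unless $\sigma$ has one or three cycles. If $\sigma$ is a $p$-cycle, conjugation by $\sigma$ acts freely on them. If $\sigma$ has cycles of lengths $i,j,k$, their number is $ijk((i+j)+(i+k)+(j+k))=2ijkp$.
\end{proof}

\begin{thm}\label{thm:poly}
If $2g-2+\ell>0$, then $P_{g,\ell}$ is a polynomial in $\lambda_1,\dots,\lambda_\ell$, and all its terms have total degree between $2g-3+\ell$ and $3g-3+\ell$.
\end{thm}

\begin{proof}
For $\ell=1$ the sum over $G$ in \eqref{eq:gf} is $(e^{nz}-1)^{n-1}$. Then
\[
\sum_gP_{g,1}z^{2g}=n^{-2}\Bigl(\frac{\sinh(nz/2)}{nz/2}\Bigr)^{n-1},
\]
and the assertion follows. Let $\ell\ge2$.

\emph{Step 1.} Put $y_i=e^{\lambda_iz}-1$. A column that meets exactly the cycles in $J$ contributes $\prod_{i\in J}y_i$ to the sum over $G$. Thus \eqref{eq:gf} gives
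\[
\sum_gnP_{g,\ell}z^{2g-2+\ell}=e^{-\binom n2z}\prod_i\Bigl(\frac{y_i}{\lambda_iz}\Bigr)^{\lambda_i}
\sum\frac1{s!}\prod_i(\lambda_i-1)\cdots(\lambda_i-d_i+1)\,y_i^{c_i-d_i}.
\]
The last sum is over all $s$, all $d_i\ge1$ with sum $s+1$, and all sequences $J_1,\dots,J_s$ of sets of size at least $2$ satisfying \eqref{eq:core}. Here $c_i=\#\{j:i\in J_j\}$.

By \eqref{eq:core} with $I=\{i\}$ we have $c_i\ge d_i$. Also $\sum_i(c_i-d_i)\ge s-1$, so only finitely many terms contribute to each power of $z$. In each factor on the right, the coefficient of $z^k$ is therefore a rational polynomial in $\lambda$ whose terms have degree at least $k$. Hence $R=nP_{g,\ell}$ is a rational polynomial whose terms have degree at least $2g-2+\ell$.

\emph{Step 2.} We show that $n$ divides $R$. Fix positive integers $\lambda_1,\dots,\lambda_{\ell-1}$ and choose $\lambda_\ell$ so that $n=p$ is a large prime. Then $r=p+2g-2+\ell$ lies in the range of Lemma~\ref{lem:cong}. The numbers $r!/p$, $\lambda_i$ and $(\lambda_i-1)!$ are prime to $p$, so \eqref{eq:P} gives $R(\lambda)\equiv0\pmod p$. Thus the fixed rational number
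\[
R(\lambda_1,\dots,\lambda_{\ell-1},-\lambda_1-\dots-\lambda_{\ell-1})
\]
is divisible by all large primes, and it is zero. So $R$ vanishes on the hyperplane $n=0$. This proves that $P_{g,\ell}$ is a polynomial and gives the lower bound on degrees.

\emph{Step 3.} A Hall graph uses every column. So for $z>0$, \eqref{eq:gf} implies
\[
0\le\kappa\,nP_{g,\ell}(\lambda)\,z^{r_0+2g}\le\bigl(2\sinh(nz/2)\bigr)^{n-1}.
\]
Let $\lambda$ run through the multiples of a fixed positive integer vector, and put $z=n^{-3/2}$. The right side is $O((nz)^{n-1})$. By Stirling's formula, $\kappa n$ has the order of $n^{n+(\ell+1)/2}$. Hence $P_{g,\ell}(\lambda)=O(n^{3g-3+\ell})$ along every such ray, which gives the upper bound.
\end{proof}

For genus one we use a theorem of Godinho, von Heymann and Sabatini \cite[Theorem~1.2]{GHS}, for which they give a combinatorial proof. If a smooth (Delzant) reflexive lattice polytope of dimension $D\ge2$ has $f_k$ faces of dimension $k$, then the sum $\Lambda$ of the lattice lengths of its edges is
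\begin{equation}\label{eq:12}
\Lambda=12f_2+(5-3D)f_1.
\end{equation}

\begin{thm}\label{thm:g1}
Formula \eqref{eq:g1} holds.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:poly} we may assume that $n\ge3$. Regard $A\times B$ as the edge set of a bipartite multigraph whose vertices are the cycles of $\alpha$ and the columns. Let $\Pi$ be the polytope of nonnegative edge weights with sum $(n-1)\lambda_i$ at the $i$th cycle and sum $n$ at each column. Its dimension is $D=n(n-1)-r_0\ge2$.

Let a component of the support of a point of $\Pi$ contain $i$ rows and $j$ columns. Then $(n-1)i=nj$, so the support is connected and spanning. Any edge can therefore be added to it by a small change of the weights along a circuit. By Hall's theorem the supports are exactly the Hall graphs, and those with $r_0+k$ edges correspond to the faces of dimension $k$.

The support of a vertex is a spanning tree, and the $D$ weights outside the tree are lattice coordinates on the affine span of $\Pi$. So $\Pi$ is smooth and $Df_0=2f_1$. The point with all weights $1$ has lattice distance $1$ from every facet, so $\Pi$ is reflexive after a translation. Since $\binom n2=(r_0+D)/2$, the coefficient of $z^{r_0+2}$ in \eqref{eq:gf}, together with \eqref{eq:12}, gives
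\begin{equation}\label{eq:edge}
24\kappa\,nP_{1,\ell}=(r_0+3D^2)f_0+12(1-D)f_1+24f_2=n(n-1)f_0+2\Lambda.
\end{equation}

Fix a vertex $v$ of $\Pi$, with tree $T$ as in Corollary~\ref{cor:g0}, and a row $a$ in the $i$th cycle. Root $T$ at $i$, and let $s_j$ be the sum of $\lambda_k$ over $j$ and its descendants $k$. Say that a column \emph{belongs} to $j$ if it is private to $j$ or joins $j$ to its parent. Then $\lambda_j$ columns belong to $j\ne i$, and $\lambda_i-1$ columns belong to $i$. At $v$, the edge of a private column has weight $n=s_i$. The edge from the parent of $j$ to the column joining it to $j$ has weight $ns_j-(n-1)s_j=s_j$.

Let $b$ belong to $j$. If $(a,b)$ is in the support, its weight is $s_j$. If not, raising its weight lowers the weights of those edges of the path from $i$ to $b$ that lead from a cycle to a column. The least of these weights is $s_j$, so the corresponding edge of $\Pi$ has length $s_j$. The weights of $v$ add up to $n(n-1)$. Summing over all $(a,b)$, we find that $n(n-1)$ plus the total length of the edges of $\Pi$ at $v$ equals
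\[
\sum_{i,k}\lambda_i\lambda_k\,\lambda([i,k])-n^2.
\]
Here $[i,k]$ is the vertex set of the path from $i$ to $k$ in $T$, and $\lambda(I)=\sum_{j\in I}\lambda_j$.

Put $\lambda^I=\prod_{j\in I}\lambda_j$. By Cayley's formula for rooted forests, the sum of $\lambda_i\lambda_k\wt(T)$ over the trees containing a given path from $i$ to $k$ with vertex set $I$ is $\lambda^I\lambda(I)n^{\ell-|I|-1}$. Thus \eqref{eq:edge} becomes
\[
24P_{1,\ell}=\sum_{t\ge0}t!\,n^{\ell-t-2}\sum_{|I|=t}\lambda^I\lambda(I)^2-n^{\ell-1}.
\]
Put $h_t=\sum_{|I|=t}\lambda^I\lambda(I)=ne_t-(t+1)e_{t+1}$. Then
\[
\sum_{|I|=t}\lambda^I\lambda(I)^2=nh_t-th_{t+1}=n^2e_t-(2t+1)ne_{t+1}+t(t+2)e_{t+2}.
\]
In the sum over $t$, the coefficient of $e_kn^{\ell-k}$ is $1$ for $k=0$ and $0$ for $k=1$. For $k\ge2$ it is
\[
k!-(2k-1)(k-1)!+k(k-2)(k-2)!=-(k-2)!,
\]
which proves \eqref{eq:g1}.
\end{proof}

\begin{rmk}
The elements of $\F^g_\lambda$, without idle factors, correspond under $\Phi$ to the Hall words of length $r$ whose schedule has all $\omega_e>0$. For $g>0$ we do not know how to count these words directly. Such a count would remove the factor $e^{-\binom n2z}$ from the arguments above.
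\end{rmk}

\end{document}
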